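# Optimal Brownian approximation of the interface of the multitype contact process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mountford and Valesin proved that the interface of the symmetric two-type contact process on $\mathbb Z$ converges weakly to Brownian motion. We strengthen this to an almost sure approximation and determine its optimal order, for every finite range and every supercritical rate. The error up to time $t$ is of order $\log t$ for nearest-neighbour interaction. For every larger range it is of order $t^{1/3}$, up to logarithmic factors. We also prove a Berry–Esseen bound that is optimal up to logarithmic factors.

## 1. Introduction

Each site of $\mathbb Z$ is empty or holds an individual of type 1 or 2. Individuals die at rate 1 and give birth, at rate $\lambda$, onto each empty site within distance $R$. We fix $R\ge1$ and $\lambda>\lambda_c(R)$, the critical value of the one-type process. Let $\xi_t$ start with type 1 on $(-\infty,0]$ and type 2 on $[1,\infty)$. Put
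$$r_t=\max\{x:\xi_t(x)=1\},\quad \ell_t=\min\{x:\xi_t(x)=2\},\quad i_t=\frac{r_t+\ell_t}2,\quad W_t=r_t-\ell_t .$$
The *interface* $J_t$ is the closed interval with endpoints $r_t$ and $\ell_t$.

### Previous results

- Valesin [V] proved that $(W_t)_{t\ge0}$ is tight.
- Mountford and Valesin [MV] proved that $(t^{-1/2}i_{st})_{s\ge0}$ converges in law to $(\sigma B_s)_{s\ge 0}$, where $B$ is a standard Brownian motion and $\sigma>0$.
- For $R=1$, Alvarenga and Valesin [AV] proved tightness and a central limit theorem by a renewal method. They allow unequal birth rates, which we do not treat.
- For related models, Birkner, Gantert and Steiber [BGS] proved convergence of ancestral lines to the Brownian web in a discrete-time analogue. Belhaouari, Mountford, Sun and Valle [BMSV] proved weak convergence and sharp width tails for voter model interfaces.

The theorems in [V, MV, AV] give no rate of convergence and no almost sure approximation, and I know of no such result for this model.

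### New results

Let $\sigma$ be the constant of [MV]. Write
$$\Delta_t=\sup_{s\le t}\big(|r_s-\sigma B_s|+|\ell_s-\sigma B_s|\big),\qquad \Lambda_t=\sup_{0<s\le t}|i_s-i_{s-}| .$$

**Theorem 1.** *On an enlarged probability space there is a standard Brownian motion $B$ such that the following hold, with constants $c,C>0$ depending only on $\lambda$ and $R$.*

*(a) If $R\ge2$, then $E\Delta_t\le Ct^{1/3}(\log t)^C$ for $t\ge3$. Almost surely, for all large $t$,*
$$t^{1/3}(\log t)^{-C}\le\Lambda_t\le\sup_{s\le t}|W_s|\le\Delta_t\le t^{1/3}(\log t)^C .$$

*(b) If $R=1$, then almost surely, for all large $t$,*
$$c\log t\le\Lambda_t\le\sup_{s\le t}|W_s|\le\Delta_t\le C\log t .$$

Every continuous function $f$ satisfies $\sup_{s\le t}|i_s-f(s)|\ge\Lambda_t/2$. So no coupling can improve the exponent $1/3$ in (a) or the order $\log t$ in (b), even for the midpoint alone.

Theorem 1 contains the main theorem of [MV]. It also transfers Strassen's and Chung's laws of the iterated logarithm from $\sigma B$ to $r$, $\ell$ and $i$. For $R\ge2$, it shows that the convergence in [MV] has speed exactly $t^{-1/6+o(1)}$ in the Wasserstein-1 distance for the uniform norm on $[0,1]$.

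**Theorem 2.** *For every $R\ge1$ and $t\ge3$, with $\Phi$ the standard normal distribution function,*
$$\sup_{x\in\mathbb R}\Big|P(i_t\le x)-\Phi\Big(\frac{x}{\sigma\sqrt t}\Big)\Big|+\sup_{x\in\mathbb Z}P(x\in J_t)\le\frac{C(\log t)^C}{\sqrt t},\qquad E|W_t|\le C(\log t)^C .$$

Since $i_t\in\frac12\mathbb Z$, the power $t^{-1/2}$ is optimal.

The two middle inequalities in each part of Theorem 1 are immediate. Indeed, a transition affects only one type, so $r$ and $\ell$ never jump together. Hence

$$\text{each jump of $W$ is twice as large as the simultaneous jump of $i$.}\tag{1.1}$$

### Method

As in [MV], we restart the process from a sharp interface. We show that one restart costs only a power of $\log t$ in $L^1$. Restarting every $m$ time units then gives an error of about $t/m+\sqrt m$, which is smallest at $m=t^{2/3}$. For the lower bound, we show that the width reaches about $\sqrt m$ in one such block with probability about $m^{-1/2}$. We then show that such an excursion typically contains a jump of comparable size.

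The ancestor process is due to Neuhauser [N], and its joint renewals to Valesin [V]. Counting inversions goes back to Cox and Durrett [CD]. The pigeonhole argument in Lemma 4 is in the spirit of Bramson and Griffeath [BG]. For $R=1$ we use Kuczek's regeneration idea [K], as does [AV].

## 2. Preliminaries

### 2.1 Construction

We use the graphical construction on $\mathbb Z\times\mathbb R$. There are death marks at rate 1 at each site, and arrows at rate $\lambda$ for each ordered pair of distinct sites within distance $R$. A *path* moves forward in time, may follow arrows, and avoids death marks. All processes use the same marks. Let $\mathcal F_t$ be generated by the marks up to time $t$.

Start a process at time $s$ with every site occupied. Let $A_{t,s}(x)$ be the position at time $s$ of the ancestor of $(x,t)$, or $\dagger$ if $(x,t)$ is empty. This *first ancestor* depends only on the marks in $(s,t]$. It has the following property.

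**(P)** In any process in which $y=A_{t,s}(x)\ne\dagger$ is occupied at time $s$, the point $(x,t)$ holds a descendant of $(y,s)$.

Indeed, the arrows on the line of descent in the full process land on sites that are empty in that process. These sites are then empty in every other process too.

Let $\zeta_t=\{x:A_{t,s}(x)\neq\dagger\text{ for all }s<t\}$. This is the stationary contact process, with density $\rho>0$. For $x\in\zeta_t$, let $\gamma_{t,s}(x)$ be the position at time $s$ of the ancestor of $(x,t)$ in $\zeta$. We call $s\mapsto\gamma_{t,s}(x)$ a *lineage*. Followed backwards in time, lineages that meet stay together.

### 2.2 Results we use

**(K0)** For $u\ge1$, the probability that some path visits $\{0\}\times[0,1]$ and is at distance at least $d$ from $0$ at some time in $[-u,u+1]$ is at most $e^{Cu-d}$. This holds because the expected number of chains of $n$ arrows from or to a given site in time $u+1$ is $(2R\lambda(u+1))^n/n!$.

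**(K1)** We have $P(A_{0,-u}(0)\ne\dagger,\ 0\notin\zeta_0)\le Ce^{-cu}$ and $P(\zeta_0\cap I=\emptyset)\le e^{-c\#I}$ ([L, Theorem I.2.30]; see [MV, §2.2] for general $R$). By Harris' inequality, $P(x,y\in\zeta_0)\ge\rho^2$.

**(K2)** The probability that $A_{0,-u}(x)$ and $A_{0,-u}(y)$ are distinct integers is at most $C|x-y|/\sqrt u$ ([V, Lemma 3.2], also stated in [MV, §2.4]).

Call a process *cumulative* if there are times $0=T_0<T_1<\cdots$ with two properties. The cycles, each consisting of its duration and its increment path, are i.i.d. The duration and the maximal displacement in a cycle have an exponential moment.

**(K3)** Given $0\in\zeta_0$, the right-continuous version of $u\mapsto A_{0,-u}(0)$ is symmetric and cumulative, with asymptotic variance $\sigma^2$ ([N]; [V, §2]; [MV, §2.4]).

**(K4)** A cumulative process $S$ with $S(0)=0$, drift $\mu$ and asymptotic variance $\varsigma^2$ can be coupled with a Brownian motion so that, for $t\ge1$ and $x>0$,
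$$P\Big(\sup_{u\le t}|S(u)-\mu u-\varsigma B_u|\ge C\log t+x\Big)\le Ce^{-cx}.$$
This is [BS, Theorem 1].

**(K5)** Let $R=1$, and let $e_u$ be the rightmost site reached at time $u$ from $(-\infty,0]\times\{0\}$. For some $\alpha>0$, $P(e_u\le\alpha u)\le Ce^{-cu}$ [DG, Theorem 4].

### 2.3 A good event

In Sections 2–6, $N$ is a large integer and
$$L=\log N,\qquad h=\lceil L^2\rceil,\qquad b=h^2 .$$
We write $f\lesssim g$ if $f\le L^Cg$ for large $N$. A quantity is *negligible* if it is $O(N^{-p})$ for every $p$, and we denote such quantities by $\epsilon_N$. All sites considered are $O(N^2)$, all times are $O(N)$, and the estimates are uniform in them.

**Lemma 1.** *There is an event $G=G_N$, with $P(G^c)$ negligible, on which the following hold for all sites $x$ and real times $t$ with $|x|,|t|\le N^3$.*

- **(G1)** *Every path through $(x,t)$ stays within $b$ of $x$ during $[t-2h,t+2h]$.*
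- **(G2)** *If $A_{t,t-h}(x)\ne\dagger$, then $x\in\zeta_t$.*
- **(G3)** *The set $\zeta_t$ meets $(x,x+b]$.*
- **(G4)** *If $x\in\zeta_t$ and $0\le u\le N^2$, then $|\gamma_{t,t-u}(x)-x|\le4b\sqrt{1+u}$.*

*Proof.* We take union bounds over integer points in a box twice as large. Then (K0) gives (G1). At integer times, (K1) gives (G2) with $h-1$ in place of $h$, and (G3) with $h$ in place of $b$. For real $t$, (G2) follows by stopping the path at time $\lfloor t\rfloor$. For (G3), trace back a point of $\zeta_{\lceil t\rceil}$ near $x+b/2$, using (K0) with $d=b/4$.

By (G2), the process started full at time $s$ agrees with $\zeta$ in the box from time $s+h$ on. It therefore has the same births and lines of descent there. Thus, for $x\in\zeta_t$,
$$A_{t,s}(x)=A_{s+h,s}(\gamma_{t,s+h}(x))\ \text{ if }t\ge s+h,\qquad\text{and always }\ |A_{t,s}(x)-\gamma_{t,s}(x)|\le2b. \tag{2.1}$$
For integer $t$ and $x\in\zeta_t$, (K3) and (K4) give $|A_{t,t-u}(x)-x|\le h\sqrt{1+u}$ for all $u\le N^2$, outside a negligible event. Now (2.1) and (G1) give (G4). ∎

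Say that an event or random variable is *read above $s$* if it is a function of the occupied sites and lineages of $\zeta$ at times $\ge s$, in the range of sites and times considered. On $G$, it equals the same function of the process started full at time $s-h$. That process is independent of $\mathcal F_{s-h}$. So if $E$ and a discrete variable $Y$ are read above $s$, and $F(y)\in\mathcal F_{s-h}$ for each $y$, then
$$P(E\cap F(Y))\le P(E)\sup_yP(F(y))+2P(G^c). \tag{2.2}$$

We next record what $G$ implies for $\xi$ at times $0\le s\le t\le N$. By (G1) and (G3), we have $|r_t|,|\ell_t|\le N^2$ and $W_t\ge-b$. From time $h$ on, $\xi$ has the same occupied sites and lines of descent as $\zeta$ in the box. So for $t\ge h$:

$$\begin{gathered}\text{lineages of sites of different types in $\xi_t$ are distinct throughout $[h,t]$;}\\ \xi_t(x)=1\Rightarrow\gamma_{t,h}(x)\le b,\qquad \xi_t(x)=2\Rightarrow\gamma_{t,h}(x)\ge-b.\end{gathered}\tag{2.3}$$

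Tracing back $r_t$ and $\ell_t$ gives $r_t\le r_s+5b\sqrt{1+t-s}$ and $\ell_t\ge\ell_s-5b\sqrt{1+t-s}$. Since $W_t\ge-b$, it follows that
$$W_t\le W_s+10b\sqrt{1+t-s},\qquad J_t\subset J_s+6b\sqrt{1+t-s}\,[-1,1]. \tag{2.4}$$

Finally, let $Z=\sup_{s\le N}(|r_s|+|\ell_s|)$. For $n\ge N$ we have $P(Z>2n^2)\le P(G_n^c)$, so $EZ^2\le CN^4$. By Cauchy–Schwarz, negligible events contribute negligibly to expectations of interface positions and widths. We use this without further comment.

## 3. Coalescence of lineages

Fix $x,y,t$. An integer $u\ge0$ is a *renewal* if $A_{t,t-u}(x)$ and $A_{t,t-u}(y)$ both lie in $\zeta_{t-u}$. In that case (P) shows that $x,y\in\zeta_t$, and that these first ancestors equal $\gamma_{t,t-u}(x)$ and $\gamma_{t,t-u}(y)$.

**Lemma 2.** *For integers $u,v\ge0$, $P(x,y\in\zeta_t,\text{ no renewal in }[u,u+v])\le Ce^{-cv}$.*

*Proof.* Reveal the marks backwards in time. Start a trial at $u$ from the two current first ancestors, stopping altogether if one of them is $\dagger$. Let $T\ge1$ be the least integer such that one of these two points is not reached by a path from time $t-u-T$. Then $T=\infty$ exactly when $u$ is a renewal. If $T<\infty$, start a new trial at $u+T$.

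Given the marks revealed before a trial, (K1) gives $P(T=\infty)\ge\rho^2$ and $P(n<T<\infty)\le Ce^{-cn}$. Hence $E[e^{\beta T};T<\infty]\le q<1$ for some fixed $\beta>0$ and $q$. On the event in the lemma, some number of initial trials all fail and have total length greater than $v$. This has probability at most $e^{-\beta v}\sum_{j\ge1}q^j$. ∎

**Lemma 3.** *Let $1\le v\le N$ and $d\ge1$.*

*(a) $P(x,y\in\zeta_t,\ \gamma_{t,t-v}(x)\ne\gamma_{t,t-v}(y))\lesssim|x-y|/\sqrt v$.*

*Suppose next that two points of $\zeta_s$ are selected on an event $E$, and that $E$ and the points are read above $s$.*

*(b) If the points are within distance $d$ on $E$, then*
$$P(E,\text{ their lineages are distinct at time }s-v)\lesssim P(E)\,d/\sqrt v+\epsilon_N .$$

*(c) Whatever their distance, the following event has probability $\lesssim d/\sqrt v$: $E$ occurs and, for some integer $u\in[0,N]$, the lineages are within $d$ at time $s-u$ and distinct at time $s-u-v$.*

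*Proof.* All claims are trivial for $v\le8h$, so let $v>8h$.

(a) By Lemma 2, outside a negligible event there is a renewal in $[\lfloor v\rfloor-h,\lfloor v\rfloor]$. The first ancestors are distinct at that renewal. Sum (K2) over these $h+1$ integers.

(b) On $G$, each lineage at time $s-h$ is within $b$ of its position at time $s$. Apply (2.2), summing (a) over the $(2b+1)^2$ possible pairs of positions.

(c) Decompose according to the first $u$ at which the lineages are within $d$, and sum (b). ∎

**Lemma 4.** *Fix $t$, $u\in[0,N]$ and an interval $I$. Outside a negligible event,*
$$\#\gamma_{t,t-u}(\zeta_t\cap I)\lesssim1+|I|/\sqrt{1+u}.$$

*Proof.* Let $n=\lceil L^a\rceil$, with $a$ chosen below. Let $p_j$ be the probability that a given interval of $2^j$ sites has more than $n$ ancestors $4^j$ time units earlier. It suffices to show that $p_j$ is negligible whenever $4^j\le N$. The lemma then follows by covering $I$, since the number of ancestors is nonincreasing in $u$.

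Clearly $p_j=0$ if $2^j\le n$. Suppose $2^{j+1}>n$, put $u=4^j$, and take an interval of $2^{j+1}$ sites. Except with probability $2p_j$, it has at most $2n$ distinct lineages at time $t-u$. On $G$, these stay in an interval of length $20b\sqrt u$ back to time $t-4u$. So while more than $n$ remain, two of them are within $d=20b\sqrt u/n\ge1$.

Take $v=\lceil d^2L^C\rceil$, with $C$ independent of $a$, so that the bound in Lemma 3(b) is at most $P(E)/2+\epsilon_N$. Apply that bound $h$ times in succession, each time to a closest pair. This shows that the number of lineages stays constant and above $n$ during a given period of length $hv$ with probability at most $2^{-h}+\epsilon_N$.

For large $a$ we have $nhv\le3u$, so $n$ such periods fit into $[t-4u,t-u]$. Hence $p_{j+1}\le2p_j+\epsilon_N$. Since $2^j\le\sqrt N$, iteration proves the claim. ∎

## 4. Proof of Theorem 2

We may assume that $t$ is large. Take $N=\lceil t\rceil$.

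### 4.1 The interface rarely covers a given site

We prove that
$$P(x\in J_t)\lesssim t^{-1/2}. \tag{4.1}$$
Work on $G\cap\{x\in J_t\}$ and put $n=\lfloor t/2\rfloor$. By (2.3), the lineages of $\ell_t$ and $r_t$ are distinct back to time $h$.

**Case 1: they are within $2b$ at time $t-u$ for some integer $u\in[0,n]$.** Choose $U\in\{0,1,2,4,\dots\}$ with $U\le u\le2U$. The site $x$ lies between $\ell_t$ and $r_t$, so by (G4) both are within $Cb\sqrt{1+U}$ of $x$.

By Lemma 4, this deterministic neighbourhood of $x$ has $\lesssim1$ ancestors at time $t-U$, outside a negligible event. Number them from left to right and apply Lemma 3(c) to each pair, with $d=2b$ and $v=t/3$. Summing over pairs and over the $O(L)$ values of $U$ shows that Case 1 has probability $\lesssim t^{-1/2}$.

**Case 2: there is no such $u$.** Then $\ell_t<r_t$, because $W_t\ge-b$. By (G1), the two lineages keep their order back to time $t-n$.

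Put $H=10b\sqrt t$. For $z\in\mathbb Z$, let $E_z$ be the event that $\zeta_t\cap[z-H,z+H]$ has ancestors $p<q$ at time $t-n$ with
$$\gamma_{t-n,h}(p)\ge z-b,\qquad\gamma_{t-n,h}(q)\le z+b .$$
By (2.3) and (2.4), Case 2 implies $E_0$. Moreover, $P(E_z)$ does not depend on $z$.

Let $S=\gamma_{t,t-n}(\zeta_t\cap[-2H,2H])$. By Lemma 4, $\#S\lesssim1$ outside a negligible event. We have
$$\sum_{|z|\le H}1_{E_z}\le\sum_{p<q\text{ in }S}\big(\gamma_{t-n,h}(p)-\gamma_{t-n,h}(q)+2b+1\big)^+ . \tag{4.2}$$

Fix the ranks of $p$ and $q$ in $S$, and suppose $\gamma_{t-n,h}(p)-\gamma_{t-n,h}(q)\ge d\ge20b$. The two lineages have exchanged order. So on $G$ they were within $2b$ at a time $t-n-u\ge h$, for some integer $u\ge 0$. By (G4), they then stayed distinct for a time at least $d^2/(100b^2)$. By Lemma 3(c), this has probability $\lesssim1/d$.

Summing over $d\le N^2$, each term on the right of (4.2) has expectation $\lesssim1$ on $G$. The left side is at most $2H+1$, so the exceptional events contribute negligibly. Thus $H\,P(E_0)\lesssim1$, which proves (4.1).

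On $G$ we have $J_t\subset[-H,H]$. Summing (4.1) over this interval gives
$$E|W_t|\le C(\log t)^C. \tag{4.3}$$

### 4.2 The Berry–Esseen bound

The following is a quantitative version of an argument in [MV, §3]. Fix an integer $x$ with $|x|\le N^2$. Put $s=t-h$ and $O=\{A_{t,s}(x)\ne\dagger\}$. This event is independent of $\mathcal F_s$, and its probability is $\rho$ up to a negligible error.

By (4.1), the distance from $x$ to $J_s$ exceeds $6b\sqrt{1+h}$ except with probability $\lesssim t^{-1/2}$. When it does, and $G$ holds, we have:

- by (G1) and (G2), $\xi_t(x)=1$ if and only if $O$ occurs and $i_s>x$;
- by (2.4), $i_s>x$ if and only if $i_t>x$.

Therefore $|P(\xi_t(x)=1)-\rho P(i_t>x)|\lesssim t^{-1/2}$. On the other hand, (K1), (K3) and (K4) give
$$P(\xi_t(x)=1)=P(A_{t,0}(x)\le0)=\rho\,\Phi\Big(\frac{-x}{\sigma\sqrt t}\Big)+O(h/\sqrt t).$$
This proves the bound for these $x$. Monotonicity extends it to all real $x$, and Theorem 2 is proved. ∎

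Integrate this bound over $[-H,H]$. The tails outside this interval are negligible, so
$$\int_{\mathbb R}\Big|P(i_t\le x)-\Phi\Big(\frac x{\sigma\sqrt t}\Big)\Big|\,dx\le C(\log t)^C. \tag{4.4}$$

## 5. The upper bound in Theorem 1(a)

Let $\xi^s$ start at time $s$ with type 1 on $(-\infty,\lfloor i_s\rfloor]$ and type 2 elsewhere. Define $i^s,W^s,J^s$ accordingly. After a shift by $(\lfloor i_s\rfloor,s)$, this process is a copy of $\xi$ independent of $\mathcal F_s$. Put
$$J_s^+=J_s+[-2b,2b],\qquad D_{s,t}=\#\{x:A_{t,s}(x)\in J_s^+\}.$$

**Lemma 5.** *Let $s\ge h$ and $s+2h\le t\le N$.*

*(a) On $G$, the configurations $\xi_t$ and $\xi^s_t$ differ, among the sites considered, only at sites counted by $D_{s,t}$.*

*(b) $E[D_{s,t}\mid\mathcal F_s]\le\#J_s^+$ and $P(D_{s,t}>0\mid\mathcal F_s)\lesssim\#J_s^+/\sqrt{t-s}$.*

*(c) $E|i_t-i^s_t|\lesssim1$.*

*Proof.* (a) Both occupied sets agree with $\zeta_t$. For $x\in\zeta_t$, the two types are $\xi_s(\gamma_{t,s}(x))$ and $\xi_s^s(A_{t,s}(x))$. If $A_{t,s}(x)\notin J_s^+$, then by (2.1) both ancestors lie strictly on the same side of $J_s$. So the types agree.

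(b) The map $A_{t,s}$ is independent of $\mathcal F_s$. By translation invariance,
$$\sum_xP(A_{t,s}(x)=y)=P(A_{t,s}(0)\neq\dagger)\le1$$
for each $y$. This gives the first bound.

For the second, put $u=t-s$. The probability $q$ that a given site lies in the range of $A_{t,s}$ does not depend on the site. On $G$, by (2.1) and (G4), the number of sites of $[0,\sqrt u]$ in that range is at most
$$\#\gamma_{t,s+h}\big(\zeta_t\cap[-Cb\sqrt u,Cb\sqrt u]\big).$$
Lemma 4 therefore gives $q\lesssim u^{-1/2}$. Now take a union bound over $J_s^+$.

(c) If $J_t$ and $J_t^s$ are disjoint, every occupied site between them has different types in the two processes. So on $G$, part (a) and (G3) give
$$|i_t-i_t^s|\le|W_t|+|W_t^s|+b(D_{s,t}+2).$$
Take expectations and use (b) and (4.3). ∎

Now put $t_k=k^3$ and $Y_k=i^{t_k}_{t_{k+1}}-\lfloor i_{t_k}\rfloor$ for $k\ge0$. Each $Y_k$ is $\mathcal F_{t_{k+1}}$-measurable and independent of $\mathcal F_{t_k}$, so the $Y_k$ are independent. Also, $Y_k$ has the law of $i_{t_{k+1}-t_k}$.

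Apply the quantile coupling to each $Y_k$, using independent auxiliary uniform variables. By (4.4), this gives independent variables $Z_k\sim\mathcal N(0,\sigma^2(t_{k+1}-t_k))$ with $E|Y_k-Z_k|\le C\log^C(k+3)$. Using independent Brownian bridges, construct a standard Brownian motion $B$ with $\sigma(B_{t_{k+1}}-B_{t_k})=Z_k$.

Lemma 5(c), with $N=t_{k+1}$, now gives
$$E\,|i_{t_{k+1}}-i_{t_k}-Z_k|\le C\log^C(k+3).$$
The finitely many small values of $k$ are absorbed in $C$.

Take $N=n^3$. Summing this bound and (4.3) over $k$ gives
$$E\max_{k\le n}\big(|i_{t_k}-\sigma B_{t_k}|+|W_{t_k}|\big)\lesssim n .$$
Each block $[t_k,t_{k+1}]$ with $k<n$ has length at most $3n^2$. By (2.4), on $G$ the interface stays within $Cbn$ of $J_{t_k}$ during that block. The largest oscillation of $B$ over these blocks has expectation $\lesssim n$. Hence $E\Delta_{n^3}\lesssim n$.

By monotonicity, $E\Delta_t\le Ct^{1/3}(\log t)^C$. Markov's inequality and Borel–Cantelli along $t=2^j$ give the almost sure bound, with a larger $C$. ∎

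## 6. The lower bound in Theorem 1(a)

Let $R\ge2$, and let $m\in[N^{1/2},N^{2/3}]$ be an integer, to be chosen at the end. All exponents of $L$ are uniform in $m$. Set
$$k=\lfloor\sqrt m\,L^{-a_1}\rfloor,\qquad K=\lceil a_2\log L\rceil .$$
By Lemma 3(a) and (K1), we can fix $a_1>0$ such that
$$P\big(0,k\in\zeta_0,\ \gamma_{0,-m/4}(0)=\gamma_{0,-m/4}(k)\big)\ge\tfrac34\rho^2. \tag{6.1}$$
We fix $a_2$ large enough for Lemmas 6 and 7. Note that $e^{-CK}\gtrsim1$.

### 6.1 Creating a wide interface

Let $\tau$ be the first integer $u\ge0$ such that $A_{0,-u}(0)$ and $A_{0,-u}(k)$ are distinct integers at distance at most $K$.

**Lemma 6.** *If $a_2$ is large, then $P(\tau\le m/4)\ge\rho^2/2$.*

*Proof.* Consider renewals for the pair $0,k$ at time $0$. On the event in (6.1), $0$ is a renewal, and there is a last renewal $u\le m/4$ at which the lineages are distinct. Then either $\tau\le u$, or the following event $F_u$ occurs: $u$ is a renewal, the distance at $u$ exceeds $K$, and the lineages have merged by the next renewal. It suffices to show that $\sum_{u\le m/4}P(F_u)\le\rho^2/4$.

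Condition on the marks in $(-u,0]$, and suppose the two first ancestors at time $-u$ are at distance $d$. If $u$ is a renewal, then by (P) the later renewals are those of the pair started from these two points. Fix a small $\varepsilon>0$. By Lemma 2, the next renewal takes more than $\varepsilon d$ steps with probability at most $Ce^{-cd}$. By (K0), the lineages merge within time $\varepsilon d$ with probability at most $Ce^{-cd}$. So $F_u$ has conditional probability at most $Ce^{-cd}$, and
$$\sum_uP(F_u)\le Ce^{-cK}\sum_uP(E_u)+\epsilon_N .$$
Here $E_u$ is the event that the first ancestors at time $-u$ are integers at distance in $(0,h]$.

Let $E_u'$ be the event that $0,k\in\zeta_0$ and their *lineages* at time $-u$ are at distance in $(0,h]$. Given $E_u$, the integer $u$ is a renewal with probability at least $\rho^2$. Hence $\rho^2P(E_u)\le P(E'_u)$. By Lemma 3(b), there is an integer $v\lesssim1$ such that
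$$P(E_u')\le2P(\text{the two lineages merge between times $-u$ and $-u-v$})+\epsilon_N .$$
The lineages merge only once, so $\sum_uP(E_u')\le2v+\epsilon_N\lesssim1$. Thus $\sum_uP(F_u)\lesssim e^{-cK}+\epsilon_N$, with an exponent independent of $a_2$. Take $a_2$ large. ∎

For $j\neq0$, let
$$X_j(t)=\#\{x:\xi_t(x)=2,\ \xi_t(x+j)=1\}.$$
Let $\mathcal C_t$ be the event that $X_j(t)\ge1$ for some $0<|j|\le K$.

**Lemma 7.** *(a) If $a_2$ is large, then $P(\mathcal C_t^c)\le L^{-3}$ for $h\le t\le N$.*

*(b) On $\mathcal C_t$, we have $E[X_j(t+2K)\mid\mathcal F_t]\ge e^{-CK}$ for every $0<|j|\le K$.*

*Proof.* (a) The interval $J_t$ contains two consecutive occupied sites of different types. So if $\mathcal C_t$ fails, then $(x,x+K]$ is empty for some $x\in J_t$. On $G$, this $x$ is within $6b\sqrt{1+h}$ of $J_{t-h}$, and no point of $(x,x+K]\times\{t\}$ is reached from time $t-h$.

For fixed $x$, the last event is independent of $\mathcal F_{t-h}$, and by (K1) it has probability at most $e^{-cK}$. By (4.3), $P(\mathcal C_t^c)\lesssim e^{-cK}+\epsilon_N$, with an exponent independent of $a_2$.

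(b) Tag a type 1 and a type 2 individual within distance $K$. In one time unit, with probability at least $c$, both survive. Also with probability at least $c$, we can move the type 1 tag to any prescribed site within distance 2, other than the site of the type 2 tag. For this, require:

- a death mark at the target in the first half of the time unit;
- an arrow from the type 1 tag to the target in the second half;
- no other death marks at the three sites, and no other arrows into the target.

This is where $R\ge2$ is used. Any two points of $[-K,K]\setminus\{0\}$ are joined by at most $2K$ steps of size at most 2 that avoid $0$. The claim follows from the Markov property. ∎

**Lemma 8.** *There is a deterministic $p\gtrsim m^{-1/2}$ such that, for each $t\in[2m,N]$,*
$$P(W_t\ge k\mid\mathcal F_{t-m})\ge p\quad\text{with probability at least }1-CL^{-3}.$$

*Proof.* Put $s=t-m$ and $q(u,j)=P(\tau=u,\ A_{0,-u}(k)-A_{0,-u}(0)=j)$. Let $\tau_x$ be the analogue of $\tau$ for the pair $(x,t),(x+k,t)$. The event
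$$\{\tau_x=u,\ A_{t,t-u}(x)=y,\ A_{t,t-u}(x+k)=y+j\}$$
is independent of $\mathcal F_{t-u}$. For fixed $y$, its probabilities sum over $x$ to $q(u,j)$. If it occurs, and $y$ is counted by $X_j(t-u)$, then by (P) the site $x$ is counted by $X_k(t)$. For fixed $x$, these events are disjoint. Using Lemma 7(b), we get
$$\begin{aligned}E[X_k(t)\mid\mathcal F_s]&\ge\sum_{u\le m/4}\sum_jq(u,j)\,E[X_j(t-u)\mid\mathcal F_s]\\&\ge e^{-CK}\sum_{u\le m/4}P(\tau=u)\,P(\mathcal C_{t-u-2K}\mid\mathcal F_s).\end{aligned}$$
By Lemmas 6 and 7(a), the last sum is at least $\rho^2/2-V$, where $V\ge0$ and $EV\le L^{-3}$. So with probability at least $1-CL^{-3}$,
$$E[X_k(t)\mid\mathcal F_s]\ge\tfrac14\rho^2e^{-CK}.$$

On the other hand, $X_k(t)\le W_t1_{\{W_t\ge k\}}$. By (4.3), $P(W_s>\sqrt m)\lesssim m^{-1/2}$. On $G\cap\{W_s\le\sqrt m\}$, (2.4) gives $W_t\le11b\sqrt m$. Also, $E[|W_t|1_{G^c}\mid\mathcal F_s]\le1/N$ outside a negligible event. So with probability at least $1-L^{-3}$,
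$$E[X_k(t)\mid\mathcal F_s]\le11b\sqrt m\,P(W_t\ge k\mid\mathcal F_s)+1/N .$$
Comparing the two bounds proves the lemma. ∎

### 6.2 A wide interface produces a large jump

**Lemma 9.** *Let $u\in[1,N]$ be an integer, let $y_1<y_2<y_3<y_4$, and put $d=y_4-y_1$. Then*
$$P\big(\text{all }y_j\in\zeta_t,\ \gamma_{t,t-2u}(y_j)\ne\gamma_{t,t-2u}(y_{j+1})\text{ for }j=1,2,3\big)\lesssim(d/\sqrt u)^6+u^{-1/2}.$$

*Proof.* Suppose first that two lineages with adjacent indices come within $b^2$ at a time $t-n$, for some $n\in\{0,\dots,u\}$. By Lemma 3(c), this case contributes $\lesssim u^{-1/2}$. Otherwise, on $G$, the four lineages stay ordered at these times, with gaps greater than $b^2$.

We replace the lineages by locally defined chains. Start a process at time $s-1-h$ from full occupancy of $[x-b,x+b]$, using only the marks inside that interval. Let $\phi(x,s)$ be the position at time $s-1$ of the ancestor of $(x,s)$, or $\dagger$ if $(x,s)$ is empty.

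In a process started full, the line of descent of $(x,s)$ is determined by the set of paths from the starting time to $(x,s)$. Indeed, an arrow on such a path is blocked exactly when another such path already occupies its target. So by (G1) and (G2), on $G$ we have $\phi(x,s)=\gamma_{s,s-1}(x)$ for $x\in\zeta_s$, and $\phi(x,s)=\dagger$ otherwise.

Define $\Gamma^j_0=y_j$ and $\Gamma^j_{n+1}=\phi(\Gamma_n^j,t-n)$, with $\dagger$ absorbing. Fix four integer trajectories with steps at most $b$ and gaps greater than $b^2$. The four events that $\Gamma^j$ follows the $j$th trajectory depend on disjoint sets of marks. This is because rectangles of different trajectories that overlap in time have centres more than $b^2-hb>2b$ apart. These events are therefore independent. Summing over trajectories, it suffices to bound the probability that four *independent* chains, with the laws of the $\Gamma^j$, avoid $\dagger$ and stay ordered.

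By (2.1), (K3) and (K4), these chains can be coupled with independent Brownian motions $B^j$. Outside a negligible event, each chain that avoids $\dagger$ is within $3b$ of $y_j+\sigma B^j_n$ for all $n\le u$. Also outside a negligible event, each $\sigma B^j$ oscillates by at most $b$ on every unit interval of $[0,u]$. If the chains stay ordered, the motions $y_j+10jb+\sigma B^j$ then do not meet before time $u$.

This last event has probability at most $C((d+30b)/\sqrt u)^6$. To see this, scale to $u=\sigma=1$ and translate the first starting point to $0$. By the Karlin–McGregor formula [KM], the non-collision probability from $x=(x_1,\dots,x_4)$ is
$$\int_{z_1<\dots<z_4}\det\big[\Phi'(z_l-x_j)\big]_{j,l}\,dz .$$
This expression is smooth and antisymmetric in $x\in\mathbb R^4$. A nonzero antisymmetric polynomial in four variables has degree at least 6, so the expression is $O(|x|^6)$. ∎

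Now let $a_3>a_1$, and set
$$\theta=L^{a_3},\qquad M=m\theta^4,\qquad w=\sqrt m\,\theta^{-3}=o(k).$$

**Lemma 10.** *For $2m\le t\le N/2$,*
$$P\big(W_t\ge k,\ \text{$i$ has no jump of size $\ge w/4$ in }[t,t+M]\big)\lesssim\theta^{-1}m^{-1/2}.$$
*The exponent hidden in $\lesssim$ does not depend on $a_3$.*

*Proof.* Put $\delta=\lfloor k^2/b^3\rfloor\gtrsim m$ and $s=t-\delta$. By (2.4), on $G$ the inequality $W_t\ge k$ implies $W_s\ge k/2$. By (4.3), $P(W_s>\theta\sqrt m)\lesssim\theta^{-1}m^{-1/2}$. We may therefore work on $G\cap E$, where
$$E=\{k/2\le W_s\le\theta\sqrt m\}\in\mathcal F_s,\qquad P(E)\lesssim m^{-1/2}.$$

*The width comes down.* By Lemma 5(a), if $W_{t+M}>w$, then $D_{s,t+M}>0$ or $W^s_{t+M}>w$. By Lemma 5(b) and (4.3), this contributes
$$\lesssim P(E)\big(\theta\sqrt m/\sqrt M+1/w\big)\lesssim P(E)/\theta .$$
So we may assume that there is a first time $T\in[t,t+M]$ with $W_T\le w$.

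*Without a large jump, four distinct lineages start close together.* If $i$ has no jump of size at least $w/4$, then $W_T>w/2$ by (1.1). By (G3), there are occupied sites
$$x_1<x_2=\ell_T<x_3=r_T<x_4$$
with gaps at least $w/2$ and with $x_4-x_1\le4w$. Their types are $1,2,1,2$. By (2.3), lineages with adjacent indices are distinct back to time $h$. By (2.4), all four sites are within $Cb\sqrt M$ of $i_s$.

Put $v=\lfloor w^2/b^3\rfloor$ and $u=\lfloor\delta/4\rfloor$. Choose $t'\in t+v\mathbb Z$ with $T-v<t'\le T$. By (G4), the four lineages move by $o(w)$ between times $T$ and $t'-v-h$. So for some interval $I=\lfloor i_s\rfloor+[nw,(n+6)w]$ with $n\in\mathbb Z$, the following event $F(t',I)$ occurs:

> Four lineages from $\zeta_{t'}\cap I$ have positions $y_1<\dots<y_4$ at time $t'-v-h$, with $y_4-y_1\le5w$. Those with adjacent indices are still distinct $2u$ time units earlier.

*This is unlikely.* Fix a deterministic pair $(t',I)$. By Lemma 4, outside a negligible event $\zeta_{t'}\cap I$ has $\lesssim1$ ancestors at time $t'-v$. By (G1), they leave $\lesssim1$ candidates for $(y_1,\dots,y_4)$, and the list of candidates is read above $t'-v$. So (2.2) and Lemma 9 give
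$$P(F(t',I))\lesssim(w/\sqrt m)^6+m^{-1/2}\lesssim\theta^{-18}.$$

Given $\mathcal F_s$, the number of relevant pairs $(t',I)$ is $\lesssim(\sqrt M/w)^3=\theta^{15}$. Since $t'-v-h-2u\ge s+h$, each $F(t',I)$ with deterministic $I$ is read above $s+h$. It therefore agrees on $G$ with an event independent of $\mathcal F_s$. The total contribution is $\lesssim P(E)\theta^{-3}+\epsilon_N$, which completes the proof. ∎

### 6.3 Conclusion

Take $m=\lfloor N^{2/3}L^{-2a_4}\rfloor$ and $n=\lfloor N/(2m)\rfloor$. Then $n/\sqrt m\ge L^{3a_4}/3$. Put
$$S=\sum_{j=2}^n1_{\{W_{jm}\ge k\}},\qquad\hat S=\sum_{j=2}^nP(W_{jm}\ge k\mid\mathcal F_{(j-1)m}).$$
Let $S'$ count the $j\in[2,n]$ for which the event of Lemma 10 occurs at $t=jm$. We have three estimates.

- By Lemma 8 and Markov's inequality, $P(\hat S<np/3)\le CL^{-3}$.
- The difference $S-\hat S$ is a sum of martingale differences. By (4.3), $E(S-\hat S)^2\le ES\lesssim n/\sqrt m$. Hence $P(|S-\hat S|>np/6)\lesssim\sqrt m/n\le3L^{-3a_4}$.
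- By Lemma 10 and Markov's inequality, $P(S'\ge np/6)\lesssim L^{-a_3}$.

The hidden exponents do not depend on $a_3$ or $a_4$. Choose these two constants large. Then $S>S'$ with probability at least $1-CL^{-3}$. On that event,
$$\Lambda_N\ge w/4\ge N^{1/3}L^{-C}.$$
The failure probabilities are summable along $N=2^j$. Borel–Cantelli and the monotonicity of $\Lambda$ complete the proof of Theorem 1(a). ∎

## 7. Proof of Theorem 1(b)

Let $R=1$. Call a configuration *ordered* if all its 1's lie to the left of all its 2's. The dynamics preserve this property, so $g_t:=\ell_t-r_t\ge1$. We will show that $i$ is cumulative after an initial delay.

**Step 1: large deviations.** For each $\varepsilon>0$,
$$P\Big(\sup_{s\le n}\max(|r_s|,|\ell_s|)>3\varepsilon n\Big)\le C_\varepsilon e^{-c_\varepsilon n}. \tag{7.1}$$
To see this, fix an integer $u\in[1,n]$. By (K1), (K3) and (K4), except with probability exponentially small in $n$, the set $\zeta_u\cap[\varepsilon n,2\varepsilon n]$ is nonempty and all its points $x$ have $A_{u,0}(x)>0$. These points have type 2. By (K0), with a similar exception, their lines of descent stay to the left of $3\varepsilon n$ during $[u-1,u]$. This bounds $\ell$ from above. Symmetry bounds $r$ from below, and $r<\ell$.

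**Step 2: screening.** Let $\xi'$ start from an ordered, fully occupied finite interval containing both types, with all other sites empty. Let $\xi''$ start from any ordered configuration that agrees with it on that interval. We claim that, while both types survive in $\xi'$, the two processes agree on the convex hull of the occupied sites of $\xi'$. In particular, they have the same $r$ and $\ell$.

The claim follows by induction over the marks. Marks inside the hull act identically on both processes. An arrow entering the hull hits an occupied endpoint and has no effect. An arrow leaving the right endpoint carries type 2. In $\xi''$, its target is empty or already of type 2, so the target has type 2 in both processes afterwards. The left endpoint is symmetric.

**Step 3: survival of both types.** Let $F$ be the first time at which a type dies out, starting from just a 1 at site $0$ and a 2 at site $1$. We claim that
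$$P(u<F<\infty)\le Ce^{-cu},\qquad P(F=\infty)>0. \tag{7.2}$$

More generally, start $\xi'$ from $\xi_0$ restricted to $[-j,j+1]$. Suppose type 2 is the first to die out, at time $s$. By Step 2, $\ell_{s-}$ is the rightmost occupied site of $\xi'_{s-}$. Nearest-neighbour paths cannot cross without meeting. So this is also the rightmost site reached from $(-\infty,j+1]\times\{0\}$. That edge process has the law of $j+1+e_\cdot$.

By (K5) and (K0),
$$P\Big(\inf_{s\in[u-1,u]}e_s\le\alpha u/2\Big)\le Ce^{-cu}.$$
Taking $j=0$ and using (7.1) and symmetry gives the first part of (7.2).

The same bounds show that $\inf_s(e_s-\alpha s/4)$ and $\sup_s(\ell_s-\alpha s/4)$ are almost surely finite. Hence both types survive forever in $\xi'$ with probability tending to 1 as $j\to\infty$. The two-individual process reaches each such initial configuration with positive probability. This gives the second part.

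**Step 4: the two types touch often.** Call an integer $u$ a *contact* if $g_u=1$. We claim that, for some $\varepsilon>0$,
$$P(\text{fewer than $\varepsilon n$ contacts in }[1,n])\le Ce^{-cn}. \tag{7.3}$$

Let $K$ now be a large constant integer. Call an integer $u\in[K,n]$ *bad* if $g_u>K$. Let $V(x,u,v)$ be the event that $v$ is the least integer $\ge K$ for which no point of $(x,x+K]\times\{u\}$ is reached from time $u-v$. This event depends only on the marks in $(u-v,u]$.

By (K1), its probability is at most $e^{-cK}$ if $v=K$, and at most $CKe^{-c(v-1)}$ if $v>K$. Thus
$$P(V(x,u,v))\le C_0e^{-c_0v},$$
with $C_0\ge1$ and $c_0>0$ independent of $K$. Since $\xi_0$ is fully occupied, for each bad $u$ the event $V(r_u,u,v)$ occurs for some $v=v(u)\in[K,u]$.

Let $u_1$ be the largest bad time, and let $u_{j+1}$ be the largest bad time that is at most $u_j-v(u_j)$. The intervals $(u_j-v(u_j),u_j]$ are disjoint and cover all bad times. There are at most $n/K$ of them. If there are at least $n/2$ bad times, their total length is at least $n/2$.

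The process $r$ increases only by unit steps, at rate at most $\lambda$. Together with (7.1), this shows that its total variation on $[0,n]$ is at most $C_1n$, except with exponentially small probability. In that case the list $(r_{u_j},u_j,v(u_j))_j$ is encoded, using successive differences for the first two coordinates, by at most $3n/K$ integers whose absolute values sum to at most $(C_1+2)n$. There are at most $\exp(Cn(\log K)/K)$ such lists.

For a fixed list, the events $V$ concern disjoint time intervals and are independent. If the total length is at least $n/2$, their intersection has probability at most $C_0^{n/K}e^{-c_0n/2}$. So for large $K$, having $n/2$ or more bad times is exponentially unlikely.

Finally, whenever $g_u\le K$, the conditional probability given $\mathcal F_u$ that $u+1$ is a contact is at least some $c(K)>0$. It suffices to fill the gap with arrows and forbid death marks in $[r_u,\ell_u]$. A binomial tail bound now gives (7.3).

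**Step 5: regeneration.** At a contact $n$, start a process from only the two individuals at $r_n$ and $r_n+1$. Let $F_n$ be the time at which one of its types dies out. Call $n$ a *regeneration* if $F_n=\infty$. Let $T$ be the first regeneration that is at least 1.

Run a trial from the first contact $n\ge1$. If it fails, run the next trial from the first contact at or after $\lceil F_n\rceil$, and so on. The trial durations are independent copies of $\lceil F\rceil$, up to the first infinite one. By (7.2), the total duration of the failed trials has an exponential moment.

If $T>n$, every contact in $[1,n]$ falls within a failed trial. So (7.3) shows that $T$ has an exponential moment. By (7.1), so does $\sup_{s\le T}(|r_s|+|\ell_s|)$. Both facts remain true under $P(\cdot\mid F_0=\infty)$.

Suppose $n$ is a regeneration, and $n'<n$ is a contact with $F_{n'}>n$. By Step 2, at time $n$ the process started at $n'$ is ordered and has types $1,2$ at $r_n,r_n+1$. By Step 2 again, $F_{n'}=\infty$. So the event that $n$ is the $j$th regeneration has the form $E\cap\{F_n=\infty\}$, where $E\in\mathcal F_n$ and $n$ is a contact on $E$.

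On this event, Step 2 shows that the future of $(r-r_n,\ell-r_n)$ and the later regeneration times, measured from $n$, are a fixed function of the marks after time $n$, shifted by $(r_n,n)$. These shifted marks are independent of $\mathcal F_n$. Hence the cycles between regenerations are i.i.d., with the law of the first cycle under $P(\cdot\mid F_0=\infty)$.

**Step 6: the upper bound.** By Step 5, the process $i_{T+\cdot}-i_T$ is cumulative. By (K4) and Borel–Cantelli, on an enlarged space,
$$i_t=i_T+\mu(t-T)+\varsigma B_{t-T}+O(\log t)\quad\text{almost surely},$$
with a deterministic implied constant for large $t$. Since $T$ is finite, $B_t-B_{t-T}=O(\sqrt{\log t})$ almost surely. Therefore $i_t=\mu t+\varsigma B_t+O(\log t)$. Theorem 2 then forces $\mu=0$ and $\varsigma=\sigma$.

The maxima of $g$ over the cycles are i.i.d. with an exponential moment, and each cycle lasts at least one time unit. So $\sup_{s\le t}g_s\le C\log t$ for all large $t$. Hence $\Delta_t\le C\log t$ for all large $t$.

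**Step 7: the lower bound.** Condition on $\mathcal F_n$, put $x=r_n$, and let $d\ge1$ be an integer. With probability at least $e^{-Cd}$, all of the following happen during $(n,n+1]$:

- no arrow points to a site of $[x-d,x+1]$;
- every site of $[x-d,x-1]$ has a death mark in the first half of the interval;
- the first death mark at $x$ falls in the second half.

Then $r$ jumps by more than $d$. Take $d=\lfloor c\log t\rfloor$ with $c$ small. For large integers $t$, we get $P(\Lambda_t\le d/2)\le(1-t^{-1/2})^t$. This is summable, so Borel–Cantelli completes the proof. ∎

## References

[AV] I. Alvarenga, D. Valesin, *Interface for variants of the contact process*, arXiv:2602.23149 (2026).

[BG] M. Bramson, D. Griffeath, *Asymptotics for interacting particle systems on $\mathbb Z^d$*, Z. Wahrsch. Verw. Gebiete 53 (1980).

[BGS] M. Birkner, N. Gantert, S. Steiber, *Coalescing directed random walks on the backbone of a 1+1-dimensional oriented percolation cluster converge to the Brownian web*, arXiv:1812.03733.

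[BMSV] S. Belhaouari, T. Mountford, R. Sun, G. Valle, *Convergence results and sharp estimates for the voter model interfaces*, Electron. J. Probab. 11 (2006).

[BS] E. Bashtova, A. Shashkin, *Strong Gaussian approximation for cumulative processes*, Stochastic Process. Appl. 150 (2022); arXiv:2006.09583.

[CD] J. T. Cox, R. Durrett, *Hybrid zones and voter model interfaces*, Bernoulli 1 (1995).

[DG] R. Durrett, D. Griffeath, *Supercritical contact processes on $\mathbb Z$*, Ann. Probab. 11 (1983).

[K] T. Kuczek, *The central limit theorem for the right edge of supercritical oriented percolation*, Ann. Probab. 17 (1989).

[KM] S. Karlin, J. McGregor, *Coincidence probabilities*, Pacific J. Math. 9 (1959).

[L] T. M. Liggett, *Stochastic Interacting Systems: Contact, Voter and Exclusion Processes*, Springer (1999).

[MV] T. Mountford, D. Valesin, *Functional central limit theorem for the interface of the symmetric multitype contact process*, ALEA 13 (2016). Section numbers refer to arXiv:1509.04339.

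[N] C. Neuhauser, *Ergodic theorems for the multitype contact process*, Probab. Theory Related Fields 91 (1992).

[V] D. Valesin, *Multitype contact process on $\mathbb Z$: extinction and interface*, Electron. J. Probab. 15 (2010); arXiv:1004.1958.
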